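\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{construction}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{reminder}[thm]{Reminder}
\newtheorem{setting}[thm]{Setting}

\newcommand{\cC}{\mathcal C}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bM}{\mathbb M}
\newcommand{\bS}{\mathbb S}
\newcommand{\sB}{\mathscr B}
\newcommand{\sF}{\mathscr F}
\newcommand{\sI}{\mathscr I}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sO}{\mathscr O}
\newcommand{\sR}{\mathscr R}
\newcommand{\fb}{\mathfrak b}
\newcommand{\hX}{\widehat X}
\newcommand{\qcl}{q^+_{\mathrm{cl}}}
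\newcommand{\qalb}{q^+_{\mathrm{Alb}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\title{Entire curves in $\cC$-pairs with many adapted differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kebekus and Rousseau showed that a compact K\"ahler $\cC$-pair has no Zariski dense entire $\cC$-curve if its augmented Albanese irregularity exceeds its dimension. We prove this with the Albanese irregularity replaced by the number of closed adapted one-forms, and with a conclusion that is uniform in the curve. Closedness is automatic for mild singularities, and an example shows that it cannot be dropped in general. For snc pairs we prove the Green--Griffiths--Lang conjecture when adapted one-forms span the cotangent space, and both directions of Campana's conjecture on specialness and dense entire curves in the whole range $q^+(X,D)\ge\dim X$.
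\end{abstract}

\maketitle
\tableofcontents

\section{Hyperbolicity of pairs with many adapted differentials}

\subsection{Degeneracy of entire curves}

By the theorem of Bloch and Ochiai, a projective manifold with $q(X)>\dim X$ contains no Zariski dense entire curve, \cite{Kaw80}. Kebekus and Rousseau extended this to Campana's $\cC$-pairs $(X,D)$. Here $X$ is a normal analytic variety and $D=\sum(1-\frac1{m_i})D_i$ with $m_i\in\mathbb N^{\ge2}\cup\{\infty\}$. An \emph{entire $\cC$-curve} is a $\cC$-morphism $(\bC,0)\to(X,D)$.

\begin{thm}[{\cite[Thm.~1.7]{KR3}}]\label{thm:KR}
Let $(X,D)$ be a $\cC$-pair with $X$ compact K\"ahler. If $\qalb(X,D)>\dim X$, then no entire $\cC$-curve is Zariski dense. \qed
\end{thm}

\begin{reminder}[Irregularities]
The \emph{augmented irregularity} $q^+(X,D)$ is the supremum, over all covers $\gamma:\hX\to X$, of the dimension of the space $H^0\bigl(\hX,\Omega^{[1]}_{(X,D,\gamma)}\bigr)$ of adapted one-forms. The number $\qalb(X,D)$ is smaller. It only takes account of maps from $\hX$ to semitori for which \emph{all} invariant forms pull back to adapted ones.
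\end{reminder}

Kebekus, Rousseau and Touzet have since shown that special pairs with mild singularities satisfy $q^+(X,D)\le\dim X$, \cite[Thm.~1.3]{KRT}. Campana's conjectures therefore predict that Theorem~\ref{thm:KR} holds for such pairs with $q^+$ in place of $\qalb$.

\subsection{Degeneracy of entire $\cC$-curves}

We confirm this prediction, in a form that allows arbitrary singularities.

\begin{defn}
Let $\qcl(X,D)$ be the supremum, over all covers, of the dimension of the space of \emph{closed} adapted one-forms. Then $\qalb\le\qcl\le q^+$.
\end{defn}

\begin{thm}[Bloch--Ochiai theorem for adapted forms, see Proposition~\ref{prop:strong}]\label{thm:A}
Let $(X,D)$ be a $\cC$-pair with $X$ compact K\"ahler and $\qcl(X,D)>\dim X$. Then there exist a dominant meromorphic map $\psi$ from $X$ to a projective variety of positive dimension and an analytic set $\Xi\subsetneq X$ such that $\psi$ is constant along every entire $\cC$-curve not contained in $\Xi$. In particular, no entire $\cC$-curve is Zariski dense.
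\end{thm}

\begin{rem}[Assumptions in Theorem~\ref{thm:A}]
We have $\qcl=q^+$ if $(X,D)$ is snc, locally uniformizable, or projective and dlt, see Lemma~\ref{lem:closed}. In general, $\qcl$ cannot be replaced by $q^+$. Example~\ref{ex:sing} gives normal projective surfaces with arbitrarily large $q^+$ whose smooth locus contains $\bC^2$.
\end{rem}

\begin{rem}[Comparison with Theorem~\ref{thm:KR}]
Theorem~\ref{thm:A} contains Theorem~\ref{thm:KR}, and its hypothesis is strictly weaker even if $X$ is smooth and $D=0$. In every dimension $n\ge2$, Example~\ref{ex:strict} gives projective manifolds with $\qalb=0$ and arbitrarily large $q^+$.
\end{rem}

For snc pairs, adapted one-forms control every fibration of general type that they span. Bogomolov sheaves and their fibrations are recalled in Reminder~\ref{rem:bog}.

\begin{thm}[Fibrations of general type]\label{thm:B}
Let $(X,D)$ be an snc $\cC$-pair with $X$ compact K\"ahler, and let $\psi_\sB:X\dashrightarrow X_\sB$ be the fibration of a Bogomolov sheaf $\sB$. Assume that, at general points of some cover, the pull-back of $\Omega^1_{X_\sB}$ lies in the span of the adapted one-forms. Then there is an analytic set $\Xi\subsetneq X$ such that $\psi_\sB$ is constant along every entire $\cC$-curve not contained in $\Xi$.

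In particular, if $K_X+D$ is big and adapted one-forms span the cotangent space at general points of some cover, then one proper analytic subset of $X$ contains all non-constant entire $\cC$-curves.
\end{thm}

\subsection{Specialness and dense entire $\cC$-curves}

Campana conjectures that an snc pair is special if and only if it has a Zariski dense entire $\cC$-curve, \cite[Conj.~13.17]{Cam11}. We prove this whenever $q^+\ge\dim X$. The range includes the borderline case, where Theorem~\ref{thm:A} says nothing.

\begin{thm}[Campana's conjecture for $q^+\ge\dim X$]\label{thm:C}
Let $(X,D)$ be an snc $\cC$-pair with $X$ compact K\"ahler and $q^+(X,D)\ge\dim X$. The following are equivalent.
\begin{enumerate}
\item The pair $(X,D)$ is special.
\item Some entire $\cC$-curve is Zariski dense.
\item Some entire $\cC$-curve is dense in the Euclidean topology.
\end{enumerate}
\end{thm}

The conjecture for $q^+<\dim X$ is not settled here. In that range we only obtain Theorem~\ref{thm:B} and Proposition~\ref{prop:strong}.

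\subsection{Earlier work}

Building on Noguchi--Winkelmann--Yamanoi \cite{NWY07,NWY08}, Lu and Winkelmann proved (2)$\Rightarrow$(1) for quasi-projective varieties with $\bar q\ge\dim$, \cite{LW}. The last assertion of Theorem~\ref{thm:B} is due to Yamanoi for projective manifolds of maximal Albanese dimension, \cite{Yam15}, and to Cadorel--Deng--Yamanoi for quasi-projective ones, \cite[Thm.~C]{CDY}. Ru and Wang treat covers of toric varieties in a different situation, where curves meet the toric boundary with high multiplicity, \cite{RW}. For surfaces of general type, see also the recent preprint \cite{Surf}. We do not use these degeneracy theorems.

We do borrow several ideas. As in \cite{KR3}, curves are lifted to branched covers of $\bC$, where adapted forms bound the ramification. Such bounds go back to Yamanoi \cite{Yam10}, see also \cite[Thm.~B]{CDY}; Proposition~\ref{prop:ram} is a variant of them. Proposition~\ref{prop:codim} is a version of the codimension-two estimate of \cite{NWY08}, and Proposition~\ref{prop:torsor} is Kolchin's theory of logarithmic derivatives, \cite{Kol}. The case $k=0$ of Lemma~\ref{lem:bog} reproves the snc case of \cite[Thm.~1.3]{KRT}. A tower of quotients like that of Section~\ref{sec:dense} appears in \cite[Sect.~3]{LW}.

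Two devices replace the adapted Albanese, which may be trivial in our setting. The first is a differential field attached to the adapted forms, which produces $\psi$. The second is an ultraproduct over all entire curves, which makes the estimates uniform.

\subsection{Global conventions}

We use the language of \cite{KR1,KR2}. Covers are finite, and $\sM(Y)$ is the field of meromorphic functions on $Y$. A \emph{semitorus} is the open part of a semitoric variety. Its subvarieties, subgroups and morphisms are understood to be quasi-algebraic, and sub-semitori are connected. A semitorus generated by a Moishezon subvariety is semi-abelian. An \emph{arc} is a holomorphic germ defined on $(\bC,t_0)$, and a \emph{$\cC$-arc} is an arc in $X$ that is a $\cC$-morphism.

\section{Adapted differentials and maps to semitori}\label{sec:forms}

\subsection{Closed adapted forms}

\begin{reminder}[Adapted tensors, {\cite[Sects.~3, 4, 8, 14]{KR1}}]\label{rem:adapted}
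Where $(X,D)$ is snc, choose coordinates with $D=\sum(1-\frac1{m_j})\{x_j=0\}$, allowing $m_j=1$. Expand a meromorphic tensor on a cover in the multivalued frame $x_j^{1/m_j}dx_j/x_j$. Its \emph{order} along a prime divisor is the least vanishing order of its coefficients. The tensor is \emph{adapted} if all orders are non-negative. We use two properties of $\cC$-morphisms.
\begin{enumerate}
\item Let $f$ be a $\cC$-morphism from an open subset of $\bC$, with coordinate $t$, whose image meets $X_{\rm reg}\setminus\supp D$. If $\rho$ is a cover of that subset, $\hat f$ a lift of $f\circ\rho$ to $\hX$ and $\omega$ an adapted one-form, then $\hat f^*\omega/\rho^*dt$ is holomorphic.
\item If $(X,D)$ is snc, a map $s$ from a polydisc with image not in $\supp D$ is a $\cC$-morphism if and only if $s^*D_i\ge m_i\cdot\supp s^*D_i$ for all $i$. Adapted tensors then pull back to holomorphic ones.
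\end{enumerate}
\end{reminder}

\begin{lem}\label{lem:closed}
Let $X$ be compact K\"ahler. An adapted one-form $\omega$ on a cover $\hX$ is closed if and only if it is logarithmic on a log resolution $\pi:Y\to\hX$. This holds for every $\omega$ if $(X,D)$ is snc, locally uniformizable, or projective and dlt.
\end{lem}

\begin{proof}
Logarithmic forms on the compact K\"ahler manifold $Y$ are closed. Conversely, let $\omega$ be closed. It is meromorphic on $Y$ and logarithmic along all non-exceptional divisors. Locally, $\omega=dF+\sum c_j\,dy_j/y_j$ with constants $c_j$ and a meromorphic function $F$, unique up to holomorphic functions. The polar divisor $P$ of $F$ is thus globally defined and exceptional. For every component $E$ of $P$, the leading terms of $F$ give a non-zero section of $\sO_E(P)$. By the negativity lemma, a non-zero effective exceptional divisor has a component on which it is not relatively pseudo-effective, \cite[Sect.~III.5]{Nak}. Hence $P=0$.

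In the snc case, $\omega$ is a section of the locally free sheaf $\gamma^*\Omega^1_X(\log D)$, so it is logarithmic on $Y$. The same argument applies on local uniformizations. The dlt case is \cite[Thm.~1.6]{KRT}.
\end{proof}

Adapted forms pull back to adapted forms on higher covers, so Galois covers suffice.

\begin{setting}\label{set:main}
Let $(X,D)$ be a $\cC$-pair with $X$ compact K\"ahler of dimension $n$. Let $\gamma:\hX\to X$ be a Galois cover with group $G$, and let $W$ be the space of closed adapted one-forms on $\hX$. For $W'\subseteq W$, write $\rk W'$ for the dimension of its span at a general point. Let $X^+\subseteq X_{\rm reg}\setminus\supp D$ be the Zariski open set over which $\gamma$ is \'etale and $W$ has maximal rank.
\end{setting}

\begin{construction}\label{con:alb}
Let $W'\subseteq W$ be $G$-stable, and let $G'$ be the image of $G$ in $\mathrm{GL}(W')$. Let $X'\to X$ be the intermediate cover with group $G'$, and $X'^+$ the preimage of $X^+$. By Lemma~\ref{lem:closed}, the forms in $W'$ come from invariant forms on the Albanese semitorus of $X'^+$. Divide this semitorus by the largest sub-semitorus on which all of them vanish, and call the quotient $A$. Let $Z_0\subseteq A$ be the closure of the image of $X'^+$. Stein factorization, carried out on compactifications, gives $G'$-equivariant morphisms
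\[
X'^+\longrightarrow Z\xrightarrow{\ a\ }Z_0\subseteq A,
\]
where $Z$ is normal, $a$ is finite, and the first map has irreducible general fibres. Put $S:=Z/G'$ and $p:=\dim Z$, and let $\psi:X\dashrightarrow S$ be the induced map.

We call $W'$ \emph{fibred} if $\rk W'=p$. In this case we choose $\omega_1,\dots,\omega_p\in W'$ with $\tau:=\omega_1\wedge\dots\wedge\omega_p\ne0$. We write $\sL\subseteq\Omega^p_X$ for a rank-one subsheaf whose pull-back is generically spanned by $\tau$.
\end{construction}

\begin{lem}[Lifting curves]\label{lem:lift}
Let $f$ be a $\cC$-morphism from $\bC$ or from a disc, whose image meets $X^+$. Let $V$ be a component of its normalized fibre product with $X'$, with projection $\rho$. Then $f$ induces a holomorphic map $g:V\to Z$, and $\xi_\omega:=g^*\omega/\rho^*dt$ is holomorphic for every $\omega\in W'$.
\end{lem}

\begin{proof}
The second assertion is Reminder~\ref{rem:adapted}(1). Suppose that $V$ meets the boundary of a compactification of $A$ at a point $v$. The orders of contact at $v$ define a non-trivial cocharacter $w:\bC^*\to A$, and the residue of $g^*\omega$ at $v$ is that of $w^*\omega$. All these residues vanish, so $W'$ vanishes on the image of $w$. This contradicts the definition of $A$. So $V$ maps to $A$, and hence to $Z$.
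\end{proof}

\subsection{A differential field}

\begin{construction}\label{con:field}
Let $e:=\rk W$ and choose generically independent forms $\omega_1,\dots,\omega_e\in W$. Every $\omega\in W$ is of the form $\sum c_j\omega_j$ with $c_j\in\sM(\hX)$. We call the $c_j$ \emph{Gauss coefficients}. They are all constant if and only if $\dim W=e$.

Let $\sF_0\subseteq\sM(\hX)$ be the field of functions $u$ whose differential can be written as $du=\sum(\partial_ju)\,\omega_j$. It is algebraically closed in $\sM(\hX)$. If $\sum c_j\omega_j$ is closed, then $\sum dc_j\wedge\omega_j=0$, and Cartan's lemma gives
\begin{equation}\label{eq:cartan}
c_j\in\sF_0\quad\text{and}\quad\partial_lc_j=\partial_jc_l .
\end{equation}
So the Gauss coefficients lie in $\sF_0$, and the $\partial_j$ are commuting derivations of $\sF_0$.

Given $G$-invariant functions $u_1,\dots,u_k\in\sF_0$, with $k\ge0$, consider the field generated by the $u_i$, the Gauss coefficients, and all their iterated derivatives. Let $\sF$ be its algebraic closure in $\sM(\hX)$. Another choice of the $\omega_j$ changes the $\partial_j$ by a matrix of Gauss coefficients. So $\sF$ is independent of that choice, and hence $G$-stable.
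\end{construction}

\begin{lem}\label{lem:field}
The space $W':=W\cap\sF\cdot d\sF$ is $G$-stable and fibred, $A$ is semi-abelian, and $\sF^G$ is the function field of $S$. After a constant change of the basis $\omega_1,\dots,\omega_e$, the following holds.
\begin{enumerate}
\item We have $\omega_1,\dots,\omega_p\in W'$, and $\partial_l$ vanishes on $\sF$ for $l>p$.
\item Every Gauss coefficient is constant or of the form $\tau'/\tau$ with $\tau'\in\bigwedge^pW'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be the transcendence degree of $\sF$. The $\partial_j$ span the space of derivations of $\sF$, since algebraically independent functions have independent differentials. Say that $\partial_1,\dots,\partial_p$ is a basis, and write $\partial_l=\sum_{j\le p}\lambda_{lj}\partial_j$ on $\sF$ for $l>p$. As the derivations commute, all derivatives of the $\lambda_{lj}$ vanish, so the $\lambda_{lj}$ are constant. Replacing $\omega_j$ by $\omega_j+\sum_{l>p}\lambda_{lj}\omega_l$ for $j\le p$ gives (1).

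If $\omega=\sum c_j\omega_j\in W$ and $l>p$, then $\partial_jc_l=\partial_lc_j=0$ by \eqref{eq:cartan}, so $c_l$ is constant. Therefore $\sum_{j\le p}c_j\omega_j\in W'$, and Cramer's rule gives (2).

The map from $\hX$ to a projective model of $\sF$ has irreducible general fibres, on which $W'$ vanishes. Each such fibre generates a sub-semitorus on which $W'$ vanishes, so it is contracted in $A$. Hence $Z$ is Moishezon of dimension $p$, and the remaining assertions follow.
\end{proof}

\subsection{Bogomolov sheaves}

In the rest of this section, $(X,D)$ is snc.

\begin{reminder}[{\cite{Cam04,Cam11}, \cite[Sect.~6]{KR1}}]\label{rem:bog}
Let $\sB\subseteq\Omega^k_X$ be of rank one, with $k\ge1$. Let $\sI(\sB)\subseteq\sM(X)$ be the field of quotients of two meromorphic sections of a power $\sB^{\otimes d}$ that are adapted as tensors. By Bogomolov's theorem, its transcendence degree is at most $k$. If equality holds, $\sB$ is a \emph{Bogomolov sheaf}. It is then generically spanned by $du_1\wedge\dots\wedge du_k$ for any transcendence basis $u_1,\dots,u_k$, and $\psi_\sB$ is the map to a projective model of $\sI(\sB)$. The pair is \emph{special} if it has no Bogomolov sheaf.
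\end{reminder}

Define $\sI_\gamma(\sB)\subseteq\sM(\hX)$ in the same way, using sections on $\hX$. Multiplying by conjugates of the denominator shows that $\sI_\gamma(\sB)^G=\sI(\sB)$. Moreover, $\sI_\gamma(\sB)$ is algebraically closed in $\sM(\hX)$. Indeed, if $\sum_{j\le\nu}\sigma_ju^j=0$ with adapted sections $\sigma_j$, then $\sigma_\nu u$ is adapted.

\begin{lem}\label{lem:bog}
In Construction~\ref{con:field}, assume that $k=0$, or that $u_1,\dots,u_k$ is a transcendence basis of $\sI(\sB)$ for a Bogomolov sheaf $\sB$. If $p>0$, then $\sI_\gamma(\sL)=\sF$. In particular, $\sL$ is a Bogomolov sheaf.
\end{lem}

\begin{proof}
Put $\sF_1:=\sF\cap\sI_\gamma(\sL)$. This field contains the Gauss coefficients, by Lemma~\ref{lem:field}(2). Choose a product $\theta$ of $p-k$ of the forms $\omega_1,\dots,\omega_p$ with $du_1\wedge\dots\wedge du_k\wedge\theta\ne0$. Wedging each factor with $\theta$ sends adapted sections of $\sB^{\otimes d}$ to adapted sections of $\sL^{\otimes d}$. Hence $u_i\in\sF_1$.

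Next, let $u=\sigma_1/\sigma_0\in\sF_1^G$, with adapted sections $\sigma_0,\sigma_1$ on $X$. The form $du$ is holomorphic away from the poles of $u$, and $\sigma_0$ has positive order along those poles. So
\[
\sigma_0^\nu\cdot(\partial_1u)\,\tau=\sigma_0^\nu\cdot du\wedge\omega_2\wedge\dots\wedge\omega_p
\]
is adapted for $\nu\gg0$. Dividing by $\sigma_0^\nu\tau$ gives $\partial_1u\in\sF_1$, and likewise for the other derivations. As $\sF_1$ is algebraic over $\sF_1^G$, it is stable under all $\partial_j$. Thus $\sF_1=\sF$, and Bogomolov's bound gives $\sI_\gamma(\sL)=\sF$.
\end{proof}

\subsection{Multiple divisors}

Let $W'$ be fibred. A \emph{$\cC$-lift} of a holomorphic germ $\alpha:(\bC^k,0)\to Z$ is a lift to $X'$ whose projection to $X$ meets $X^+$ and is a $\cC$-morphism.

\begin{lem}\label{lem:mult}
There are a closed subvariety $\Theta\subsetneq Z$, a closed subvariety $\Sigma\supseteq Z_{\rm sing}$ of codimension at least two, and finitely many prime divisors of $Z$, called \emph{multiple}, with the following properties.
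\begin{enumerate}
\item If $H$ is multiple, then every arc through a point of $H\setminus\Sigma$ that has a $\cC$-lift is tangent to $H$.
\item If $z\notin\Sigma$ lies on no multiple divisor, then the identity of the germ $(Z,z)$ has a $\cC$-lift, and this lift maps the complement of $\Theta$ into $X'^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a resolution $Y$ of $X'$ with a morphism $\pi$ to a compactification of $Z$, such that the preimage $E$ of $X\setminus X^+$ is an snc divisor. Write $\mu:Y\to X$ for the projection. Choose $\Theta$ such that $\pi$ and its restrictions to all strata of $E$ are submersions over $Z\setminus\Theta$. Then (2) holds for $z\notin\Theta$. After blowing up over $\Theta$ and enlarging $E$, we may assume that $\pi^{-1}(\Theta)$ is a union of components of $E$.

Choose $\Sigma$ so large that $Z$ and $\Theta$ are smooth outside $\Sigma$, and $\Theta\setminus\Sigma$ is a divisor. Require also that every connected open stratum of $E$ over $\Theta$ either maps into $\Sigma$ or, over the complement of $\Sigma$, maps submersively onto a component of $\Theta$.

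Let $H$ be a divisorial component of $\Theta$, and call it multiple if (1) holds for it. If it is not multiple, some arc transversal to $H$ at a point outside $\Sigma$ has a $\cC$-lift, which passes through a point $y\in Y$. By transversality, $\pi^*H$ is a single reduced component $E_0$ of $E$ near $y$. Let $E_1,\dots,E_l$ be the other components through $y$, and let $k_j$ be the contact order of the lifted arc with $E_j$.

Consider any point of the open stratum of $y$ that does not lie over $\Sigma$. Choose coordinates $z_1,\dots,z_p$ at its image, with $H=\{z_1=0\}$, and equations $y_j$ for the $E_j$. Then $\pi^*z_1,\dots,\pi^*z_p,y_1,\dots,y_l$ are part of a coordinate system. So $\pi$ has a local section $s$ with $y_j\circ s=z_1^{k_j}$. The multiplicity of $H$ in $s^*\mu^*D_i$ equals the contact order of the given $\cC$-arc with $D_i$. Hence $\mu\circ s$ is a $\cC$-morphism, and (2) holds along $H\setminus\Sigma$.
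\end{proof}

The two properties characterize the multiple divisors. Their union is therefore $G'$-stable, and we may take $\Sigma$ to be $G'$-stable as well.

\section{Nevanlinna theory for families of branched covers}\label{sec:nev}

\begin{setting}\label{set:fam}
In Setting~\ref{set:main}, let $W'$ be fibred with $A$ semi-abelian. Let $I$ be the set of entire $\cC$-curves that meet $X^+$ and along which $\psi$ is not constant. For $i\in I$, Lemma~\ref{lem:lift} gives maps $\rho_i:V_i\to\bC$ and $g_i:V_i\to Z$. Assume that the union of the $g_i(V_i)$ is Zariski dense in $Z$.

Since $Z$ is irreducible, there is an ultrafilter on $I$ that contains $\{i:g_i(V_i)\not\subseteq Z'\}$ for every closed subvariety $Z'\subsetneq Z$. We fix one, and ``almost all $i$'' refers to it.
\end{setting}

\subsection{The field of small functions}

We use the Nevanlinna functions $T$, $m$, $N$ of the covers $\rho_i$, normalized as in \cite[Sect.~3]{KR3}. The symbol $\Vert$ means that an inequality holds outside a set of radii of finite measure. This set, and all terms $O(1)$, may depend on $i$. Let $T_i(r)$ be the height of $g_i$ for a fixed projective embedding of $Z$; it tends to infinity. Besides the first main theorem, we need the following result.

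\begin{thm}[Logarithmic derivatives, {\cite[Lem.~1.6]{Nog}, \cite[Thm.~3.11]{KR3}}]\label{thm:LDL}
Let $\rho:V\to\bC$ be a cover and $h:V\to Y$ a non-constant map to a projective manifold. Let $\omega$ be a logarithmic one-form whose polar divisor does not contain $h(V)$. Then $m(r,h^*\omega/\rho^*dt)\le\varepsilon\, T(r,h)\ \Vert$ for every $\varepsilon>0$, where $T$ refers to an ample bundle. \qed
\end{thm}

\begin{defn}
A family of functions $F_i(r)$ is \emph{negligible} if, for every $\varepsilon>0$, we have $F_i(r)\le\varepsilon T_i(r)\ \Vert$ for almost all $i$. A family of discrete sets or divisors in the $V_i$ is negligible if its counting functions are.
\end{defn}

Let $\bM$ be the ultraproduct of the fields $\sM(V_i)$. It is a differential field for $\delta u:=du/\rho_i^*dt$. Its field of constants $\mathbf C$ is the ultrapower of $\bC$, and is algebraically closed. Composition with the $g_i$ embeds the function field $\bC(Z)$ into $\bM$. Let
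\[
\bK:=\{u\in\bM: T(r,u_i)\text{ is negligible}\}.
\]
This is a subfield containing $\mathbf C$. It is algebraically closed in $\bM$, because the height of a root of a monic polynomial is at most the sum of the heights of the coefficients, up to $O(1)$. It does not contain $\bC(Z)$, because $T_i$ is at most the sum of the heights of the affine coordinates, up to $O(1)$.

Given $x_1,\dots,x_\nu\in\bC(Z)$, there is a constant $C$ such that every polynomial $s$ of degree at most $l$ in the $x_j$, with coefficients in $\bK$, satisfies
\begin{equation}\label{eq:height}
T(r,s_i)\le C\,l\,T_i(r)+\text{negligible}.
\end{equation}

\subsection{Ramification}

\begin{prop}\label{prop:ram}
The ramification divisors of the $\rho_i$ are negligible.
\end{prop}

\begin{proof}
Each $\rho_i$ is Galois, with group contained in $G'$. It therefore suffices to fix $h\in G'\setminus\{1\}$ and to treat the sets $Q_i\subset V_i$ of fixed points of $h$, where $Q_i=\emptyset$ if $h$ does not stabilize $V_i$. As $G'$ acts faithfully on $W'$, there is $\omega\in W'$ with $\eta:=h^*\omega-\omega\ne0$. The function $\xi_\eta$ is holomorphic, so it lies in $\bK$ by Theorem~\ref{thm:LDL}. It vanishes on $Q_i$. If $\xi_\eta\ne0$ in $\bM$, the first main theorem finishes the proof.

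Now assume that $g_i^*\eta=0$ for almost all $i$. The morphism $b:=a\circ h-a:Z\to A$ satisfies $b^*\omega=\eta$, and $b\circ g_i$ sends $Q_i$ to $0$. Let $Y$ be the closure of $b(Z)$ and $d:=\dim Y\ge1$. We may assume that $0\in Y$. Let $F$ be the local primitive of $\omega$ with $F(0)=0$. As $\eta\ne0$, the function $F$ vanishes on no branch of $Y$ at $0$. In the analytic local ring $(\sO_{Y,0},\mathfrak m)$ we thus have
\[
\dim\sO_{Y,0}/(F,\mathfrak m^k)=O(k^{d-1}).
\]
On a fixed affine neighbourhood of $0$ in $Y$, the polynomial functions of degree at most $\varepsilon k$ form a space of dimension at least $(\varepsilon k)^d/d!$. For $k\gg0$, one of them, $s\ne0$, lies in $(F,\mathfrak m^k)$.

The function $F\circ b\circ g_i$ vanishes identically near $Q_i$. So $s\circ b\circ g_i$ vanishes to order at least $k$ on $Q_i$, and it is non-zero for almost all $i$. By \eqref{eq:height},
\[
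k\,N(r,Q_i)\le C\varepsilon k\,T_i(r)+\text{negligible},
\]
with $C$ independent of $\varepsilon$ and $k$.
\end{proof}

Differentiation creates new poles only at ramification points. Together with Theorem~\ref{thm:LDL}, this has three consequences. The field $\bK$ is stable under $\delta$. The function $\xi_\omega$ lies in $\bK$ for \emph{every} invariant form $\omega$ on $A$. Finally, $m(r,\delta u/u)$ is negligible for every non-zero $u$ in the compositum $\bK\cdot\bC(Z)$, which is a $\delta$-stable field.

\subsection{The Zariski closure over the small functions}

Let $x\in A(\bM)$ be the point given by the maps $a\circ g_i$. Its Zariski closure over $\bC$ is $Z_0$. Let $P\subseteq A_\bK$ be its Zariski closure over $\bK$. Then $P$ is geometrically irreducible and of positive dimension. The logarithmic derivative of $x$ is an invariant vector field with coefficients in $\bK$. It extends $\delta$ to a derivation of the structure sheaf of $A_\bK$, compatibly with evaluation at $x$. A subvariety is \emph{invariant} if its ideal is stable under $\delta$. For instance, $P$ is invariant.

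\begin{prop}\label{prop:torsor}
The variety $P$ is a torsor under a semi-abelian subvariety $0\ne B\subseteq A$ that stabilizes $Z_0$. It has no non-empty proper invariant subvariety.
\end{prop}

\begin{proof}
Let $\widehat\bM$ be a differential closure of $\bM$. Its field of constants is $\mathbf C$, and every non-zero finitely generated differential $\widehat\bM$-algebra has a differential homomorphism to $\widehat\bM$, \cite{Mar}. So in any invariant subvariety $P'\subseteq A_\bK$, the $\widehat\bM$-points with the same logarithmic derivative as $x$ are Zariski dense. These points have the form $x+c$ with $c\in A(\mathbf C)$. As $c$ is $\bK$-rational, $x+c\in P'$ implies $P+c\subseteq P'$. This proves the last assertion.

Taking $P'=P$, we find that $P$ is the closure of the orbit of $x$ under the group of all $c\in A(\mathbf C)$ with $P+c=P$. So $P$ is a torsor under a connected algebraic subgroup $B$. By rigidity of semi-abelian subvarieties, $B$ is defined over $\bC$. Since $x+B(\bC)\subseteq Z_0(\bM)$, the group $B$ stabilizes $Z_0$.
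\end{proof}

It follows that $P$ is obtained from the generic fibre of $Z_0\to Z_0/B$ by a field extension.

\begin{prop}\label{prop:codim}
The following families of sets are negligible.
\begin{enumerate}
\item The preimages under $a\circ g_i$ of a closed subvariety of $Z_0$ that has codimension at least two, or is proper and $B$-stable.
\item The sets of points where $a\circ g_i$ is tangent to a given prime divisor $H\subset Z_0$, in the sense that all local equations of $H$ vanish to order at least two.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to count the unramified points that map into one affine open set $U\subseteq A$. Let $\bS\subseteq\bM$ be the coordinate ring of $P\cap U_\bK$, and put $b:=\dim P$. In case (1), let $J\subseteq\bS$ be generated by the equations of the subvariety. In case (2), let $J$ be generated by the equations $h_j$ of $H$ and their derivatives $\delta h_j$. These generators vanish at the points to be counted.

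The zero set of $J$ is empty or of dimension at most $b-2$. In case (1), this holds because $P$ is a generic fibre. For the same reason, $H_\bK\cap P$ is empty or a reduced divisor in case (2). None of its components is invariant, so on each of them some $\delta h_j$ is non-zero.

Fix generators of $\sO(U)$, and let $\bS_l\subseteq\bS$ be the space of polynomials of degree at most $l$ in them. There is a number $c$ with $\delta\bS_l\subseteq\bS_{l+c}$ for all $l$. Put
\[
J^{(k)}:=\{s\in\bS: s,\delta s,\dots,\delta^{k-1}s\in J\}.
\]
The map $\delta^j:J^{(j)}\to\bS/J$ is $\bK$-linear with kernel $J^{(j+1)}$. So $\bS_l\cap J^{(k)}$ has codimension $O\bigl(k(l+ck)^{b-2}\bigr)$ in $\bS_l$, whereas $\dim\bS_l\ge l^b/b!$. For $l=\lfloor\varepsilon k\rfloor$ and $k\gg0$, we obtain a non-zero element $s\in\bS_l\cap J^{(k)}$.

Express $s,\dots,\delta^{k-1}s$ through the generators of $J$. This involves finitely many elements of $\bK$, whose poles are negligible. At all other points to be counted, $s_i$ vanishes to order at least $k$. We conclude by \eqref{eq:height}, as in the proof of Proposition~\ref{prop:ram}.
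\end{proof}

\section{A degeneracy criterion for families of entire curves}

\begin{thm}[Degeneracy criterion]\label{thm:crit}
In Setting~\ref{set:fam}, let $\sigma$ be a rational $d$-canonical form on $Z$ with the following properties.
\begin{enumerate}
\item It has at most logarithmic poles along every prime divisor on every normal birational model of $Z$.
\item For every prime divisor $H\subset Z$ along which $\sigma$ has a pole, there is a closed subvariety $\Sigma_H\subsetneq H$ such that $g_i$ is tangent to $H$ at every point of $g_i^{-1}(H\setminus\Sigma_H)$ where $\rho_i$ is unramified.
\end{enumerate}
Then the function $\varphi:=\sigma/\tau^d$ lies in $\bK$.
\end{thm}

The proof occupies the rest of this section. Steps 1--3 bound the height of $\varphi$ by the number of its poles, and Step 4 shows that there are few poles.

\subsection*{Step 1: A ring of functions}

Let $\sR\subseteq\bM$ consist of all $u$ for which there is a number $C$ such that $m(r,u_i)$ and the divisors $\sum_v\max\{0,-\operatorname{ord}_vu_i-C\}\cdot v$ are negligible. This is a $\bK$-algebra. The usual bound for the roots of a monic polynomial, applied to absolute values and to pole orders, shows that $\sR$ is integrally closed in $\bM$.

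For non-zero $u\in\bK\cdot\bC(Z)$, the poles of $\delta u/u$ have order at most $|G'|$. So $\sR$ contains $\delta u/u$, and hence all $\delta^ju/u$. We will show that $\varphi\in\sR$.

\subsection*{Step 2: The abelian part}

Let $B_t\subseteq B$ be the maximal algebraic torus. Put $k_1:=\bC(Z_0/B_t)$ and $k_0:=\bK\cdot k_1\subseteq\bM$. Then $k_0$ is the function field of $P/B_t$. This is a torsor under an abelian variety, and hence projective.

\begin{claim}
The field $k_0$ is contained in $\sR$.
\end{claim}

\begin{proof}
The ring $\sR\cap k_0$ is integrally closed in $k_0$, so it is an intersection of valuation rings of $k_0$ over $\bK$. Each of these contains $\delta u/u$ for all $u\in k_0^*$, so its maximal ideal is $\delta$-stable. Its centre on $P/B_t$ is therefore invariant, and so is the preimage of the centre in $P$. By Proposition~\ref{prop:torsor}, the centre is all of $P/B_t$. The valuation is thus trivial.
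\end{proof}

\subsection*{Step 3: The toric part}

The torsor $Z_0\to Z_0/B_t$ is generically trivial. So $\bC(Z_0)=k_1(\chi_1,\dots,\chi_l)$, where the $\chi_j$ are eigenfunctions for a basis of the characters of $B_t$. As $P$ is a $B$-torsor, the $\chi_j$ are algebraically independent over $k_0$. On $\bC(Z_0)$ we have $\delta=\sum\xi_{\omega_j}\partial_j$, where the frame $\partial_j$ dual to $\omega_1,\dots,\omega_p$ commutes with $B$. Hence $\delta\chi_j/\chi_j\in k_0$.

\begin{claim}
The function $\varphi$ lies in $\sR$.
\end{claim}

\begin{proof}
The form $\tau$ on $Z_0$ is $B_t$-invariant. It is therefore the product of $\bigwedge d\chi_j/\chi_j$ and a top form on $Z_0/B_t$. For primitive $w\in\mathbb Z^l$, let $\nu_w$ be the monomial valuation of $k_1(\chi)$ over $k_1$ with weights $w$. It is divisorial, and $\tau$ has a pole of order exactly one along it and along its extensions to $\bC(Z)$. By assumption (1), $\varphi$ has no pole along these extensions.

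Let $u$ be a non-zero coefficient of the minimal polynomial of $\varphi$ over $\bC(Z_0)$. It suffices to show that $u\in\sR$. Write $u=u'/u''$ with Laurent polynomials $u',u''\in k_1[\chi^{\pm1}]$. We have $\nu_w(u)\ge0$ for all $w$, so the Newton polytope of $u'$ is contained in that of $u''$.

We now use Borel's Wronskian argument. Let $e_1,\dots,e_\nu$ be the monomial terms of $u''$. They are linearly independent over $\mathbf C$, so their Wronskian is non-zero. We have $\delta^ie_j=c_{ij}e_j$ with $c_{ij}\in k_0$, and the matrix $(c_{ij})$, $0\le i<\nu$, is thus invertible. Hence each $e_j/u''$ is a $k_0$-linear combination of the $\delta^iu''/u''$, and lies in $\sR$.

If $e'$ is a term of $u'$, then a power of $e'/u''$ is a product of functions $e_j/u''$ and an element of $k_0$. So $e'/u''\in\sR$, and $u\in\sR$ follows.
\end{proof}

\subsection*{Step 4: End of proof}

As $\varphi\in\sR$, it remains to show that the set of poles of $\varphi\circ g_i$, counted without multiplicity, is negligible. Since $Z$ is normal, each such point maps to a prime divisor $H\subset Z$ along which $\sigma$ has a pole or $\tau$ has a zero. If $a(H)$ is $B$-stable, we apply Proposition~\ref{prop:codim}(1).

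Otherwise, $Z_0$ is smooth and $\tau$ does not vanish at general points of $a(H)$, because the locus where this fails is $B$-stable. If $\tau$ vanishes along $H$, then $a$ is ramified along $H$. Every arc through a general point of $H$ then maps to an arc tangent to $a(H)$. If $\sigma$ has a pole along $H$, assumption (2) gives the same tangency for $a\circ g_i$ at unramified points. In both cases the exceptions lie over a subset of $Z_0$ of codimension two. Propositions~\ref{prop:ram} and \ref{prop:codim} finish the proof. \qed

\section{Degeneracy of entire $\cC$-curves, proof of Theorems~\ref{thm:A} and \ref{thm:B}}

Theorem~\ref{thm:A} follows from the next statement, since $\rk W\le\dim X$.

\begin{prop}[Strong version of Theorem~\ref{thm:A}]\label{prop:strong}
In Setting~\ref{set:main}, assume that $\dim W>\rk W$. Then the conclusion of Theorem~\ref{thm:A} holds.
\end{prop}

\begin{rem}
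If the adapted Albanese map of a cover is not dominant, then the invariant forms pull back to closed adapted forms that are independent over $\bC$ but pointwise dependent. So Proposition~\ref{prop:strong} also contains \cite[Prop.~5.2]{KR3}.
\end{rem}

\subsection{Proof of Proposition~\ref{prop:strong}}

Apply Construction~\ref{con:field} with $k=0$, and let $W'$ be as in Lemma~\ref{lem:field}. Some Gauss coefficient is non-constant, so $p>0$.

Suppose that the density assumption of Setting~\ref{set:fam} holds, and let $B\ne0$ be the group of Proposition~\ref{prop:torsor}. By Lemma~\ref{lem:field}(2), the Gauss coefficients are quotients of restrictions to $Z_0$ of invariant forms. They are therefore $B$-invariant functions on $Z_0$. So are all their derivatives, because the $\partial_j$ commute with $B$. Then $\sF$ is algebraic over $\bC(Z_0)^B$, which has transcendence degree $p-\dim B<p$. This is absurd.

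So all the curves $g_i$ lie in one proper closed subvariety of $Z$. Let $\Xi$ be the union of $X\setminus X^+$ and the closure of the corresponding subset of $X^+$. Then $\Xi$ and $\psi$ have the required properties, after passing to a projective model of $S$. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

We may assume that the cover is Galois. By Lemma~\ref{lem:closed}, all adapted one-forms belong to $W$. By assumption, a transcendence basis $u_1,\dots,u_k$ of $\sI(\sB)$ lies in $\sF_0$. Apply Construction~\ref{con:field} to it. Then $\psi_\sB$ factors through $\psi$. As above, it suffices to derive a contradiction from the density assumption of Setting~\ref{set:fam}.

Let $\sigma$ be an adapted section of $\sL^{\otimes d}$ on $X$. By Lemma~\ref{lem:bog}, we have $\sigma/\tau^d\in\sF$, so $\sigma$ comes from a rational $d$-canonical form on $Z$. We check the assumptions of Theorem~\ref{thm:crit}.

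Every prime divisor on a model of $Z$ is dominated by a divisor on a model of $X'$. The tensor $\sigma$ is logarithmic along the latter, because it is logarithmic on the snc pair $(X,\lceil D\rceil)$. This gives (1). By Lemma~\ref{lem:mult}(2) and Reminder~\ref{rem:adapted}(2), the form $\sigma$ has poles on $Z$ only along multiple divisors. At a point where $\rho_i$ is unramified, the germ of $g_i$ has a $\cC$-lift. So Lemma~\ref{lem:mult}(1) gives (2).

Thus $\sigma/\tau^d\in\bK$ for all such $\sigma$, and $\bC(S)=\sI(\sL)$ is contained in $\bK$. As $\bK$ is algebraically closed in $\bM$, it contains $\bC(Z)$. This is the desired contradiction.

For the last assertion, take $\sB=\Omega^n_X$, whose fibration is bimeromorphic, and enlarge $\Xi$ by the locus where it is not an isomorphism. \qed

\section{Dense entire curves in special pairs, proof of Theorem~\ref{thm:C}}\label{sec:dense}

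Choose a Galois cover with $\dim W\ge n$. The implication (3)$\Rightarrow$(2) is trivial. If (2) holds, then $\dim W=\rk W=n$ by Proposition~\ref{prop:strong}. Theorem~\ref{thm:B} then applies to every Bogomolov sheaf, so there is none. This proves (2)$\Rightarrow$(1).

From now on, assume that $(X,D)$ is special. By Lemma~\ref{lem:bog} with $k=0$, all Gauss coefficients are constant, so again $\dim W=\rk W=n$. In particular, $W$ is fibred, and every fibred subspace $W'$ has dimension $p$. We prove the following by induction on $p$.

\begin{prop}\label{prop:dense}
For every fibred $W'\subseteq W$, there is a holomorphic map $g:\bC\to S$ with the following properties.
\begin{enumerate}
\item Every germ of $g$ is the image under $\psi$ of a $\cC$-arc that meets $X^+$.
\item For every $R$, the set $g(\{|t|>R\})$ is dense in the Euclidean topology.
\end{enumerate}
\end{prop}

For $W'=W$ the map $\psi$ is bimeromorphic. The $\cC$-arcs then glue to a dense entire $\cC$-curve, which proves Theorem~\ref{thm:C}. The case $p=0$ is trivial, so assume that $p>0$. We need two classical results.

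\begin{fact}[Ueno, {\cite[Sect.~5.6]{NW}}]\label{fact:ueno}
If an irreducible subvariety generates a semitorus, then the quotient of the semitorus by the connected stabilizer of the subvariety is semi-abelian. Indeed, the image of the subvariety in this quotient is of log-general type, and hence Moishezon.
\end{fact}

\begin{fact}[{\cite[Thm.~26]{Kaw81}}; see {\cite[Lem.~1.3 and proof of Lem.~1.4]{CDY}}]\label{fact:kaw}
Let $F$ be a quasi-projective manifold with $\bar\kappa(F)=0$, and let $F\to A$ be a morphism to a semi-abelian variety that is generically finite onto its image. Then it factors through a finite \'etale cover $\widetilde B$ of a translate of a semi-abelian subvariety, and $F\to\widetilde B$ is an isomorphism over the complement of a subset of codimension two.
\end{fact}

\subsection*{Step 1: The Kodaira dimension}

Let $Z^+\subseteq Z_{\rm reg}$ be the complement of the zeros of $\tau$ and of the multiple divisors. It is $G'$-stable.

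\begin{claim}\label{cl:kappa}
If $A$ is semi-abelian, then $0\le\bar\kappa(Z^+)<p$.
\end{claim}

\begin{proof}
The form $\tau$ shows that $\bar\kappa\ge0$. Let $\sigma$ be a logarithmic pluricanonical form on $Z^+$. We show that $\sigma\tau^\nu$ is adapted for $\nu\gg0$. Quotients of such forms then lie in $\sI_\gamma(\sL)$, whose transcendence degree is less than $p$ by specialness.

It suffices to show that $\sigma$ has non-negative order over every prime divisor $E\subset X$ over which $\tau$ has order zero. This is clear if the multiplicity $m$ of $E$ is infinite, since $\sigma$ is logarithmic. If $m<\infty$, write $E=\{x_1=0\}$ near a general point, and pass to the chart $U$ with coordinates $w=x_1^{1/m},x_2,\dots,x_n$.

On $U$, the forms in $W'$ are multivalued with bounded coefficients. Their limits along $\{w=0\}$ do not depend on the branch. Since $\tau$ has order zero, a form in $W'$ is determined by its limit. So the monodromy around $\{w=0\}$ is trivial on $W'$, and hence in $G'$. It follows that $U$ lifts to $X'$, and that $\omega_1,\dots,\omega_p$ are holomorphic and independent on $U$. By the residue argument of Lemma~\ref{lem:lift}, we obtain a holomorphic map $U\to Z$.

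Local primitives of the $\omega_j$ give a map $Z\to\bC^p$ whose composition with $U\to Z$ is a submersion. This map therefore has a local section. As $Z$ is normal of dimension $p$, it is a local isomorphism. So $U\to Z$ is a submersion to the part of $Z_{\rm reg}$ where $\tau\ne0$. Arcs in $U$ not contained in $\{w=0\}$ project to $\cC$-arcs, so by Lemma~\ref{lem:mult}(1) the image of $U$ meets no multiple divisor. Hence $U$ maps to $Z^+$, and $\sigma$ is holomorphic on $U$.
\end{proof}

\subsection*{Step 2: A subgroup}

\begin{claim}\label{cl:group}
There is a $G'$-stable sub-semitorus $0\ne B\subseteq A$ that stabilizes $Z_0$ and the image of every prime divisor contained in $Z\setminus Z^+$.
\end{claim}

\begin{proof}
Assume first that $A$ is semi-abelian. By Claim~\ref{cl:kappa} and Fact~\ref{fact:kaw}, the very general fibres of the logarithmic Iitaka fibration of $Z^+$ map densely to translates of non-trivial subgroups. There are only countably many subgroups, so a single group $B$ serves for all general fibres. It stabilizes $Z_0$, and it is $G'$-stable because the fibration is canonical.

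The components of a general fibre of $Z\to Z_0/B$ are normal and finite over a translate of $B$. They therefore agree with the covers $\widetilde B$ of Fact~\ref{fact:kaw}, and meet $Z\setminus Z^+$ in codimension at least two. So no divisor in $Z\setminus Z^+$ dominates $Z_0/B$, as required.

If $A$ is not semi-abelian, let $B$ be the smallest sub-semitorus with semi-abelian quotient. It stabilizes $Z_0$ by Fact~\ref{fact:ueno}. Suppose that a prime divisor $H\subset Z_0$ is not $B$-stable, and let $A_H$ be the subgroup generated by $H-H$. By Fact~\ref{fact:ueno}, we have $A_H\ne A$. Since $H+B$ is dense in $Z_0$, we have $A_H+B=A$. So the fibres of $Z_0\to A/A_H$ are translates of one another. One of them contains $H$, whence $\dim A/A_H=1$. But then $A/A_H$ is semi-abelian and $B\subseteq A_H$, a contradiction.
\end{proof}

Let $\fb$ be the Lie algebra of $B$, and let $W''\subseteq W'$ consist of the forms that vanish on $B$. This space is $G$-stable of dimension $p-\dim B$. It is fibred, because it vanishes on the fibres of $X'\dashrightarrow Z_0/B$. Mark the objects attached to $W''$ by two primes. There are natural morphisms $A\to A/B\to A''$ and $Z\to S\to S''$, compatible with the maps from $X'^+$.

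By Claim~\ref{cl:group} and purity of the branch locus, there is a dense Zariski open set $U\subseteq S''$ whose preimage $Z_U\subseteq Z$ has the following properties.
\begin{itemize}
\item It lies in $Z^+$ and is finite and \'etale over a $B$-stable open part of $Z_0$. So $\fb$ acts on it by complete vector fields.
\item The map $Z_U\to U$ is a submersion. The components of its fibres are the $\fb$-orbits, and they are parametrized by a finite \'etale cover of $U$. The group $G'$ permutes the components of each fibre transitively.
\item The set $\Sigma$ of Lemma~\ref{lem:mult} has codimension at least two in every fibre.
\end{itemize}

\subsection*{Step 3: An affine bundle}

Let $g'':\bC\to S''$ be given by induction. The set $\Lambda:=(g'')^{-1}(S''\setminus U)$ is closed and discrete. Put $C:=\bC\setminus\Lambda$ and $M:=C\times_UZ_U$. For every $t_0\in\Lambda$, choose a $\cC$-arc $\alpha_{t_0}$ over the germ of $g''$ that meets $X^+$. On a punctured disc around $t_0$, it defines a multivalued section of $M\to C$ with monodromy in $G'$.

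Let $\widetilde C$ be the universal cover of $C$. Every component of $\widetilde C\times_CM$ is a principal bundle under a quotient of $\fb$. It is trivial because $\widetilde C$ is contractible and Stein. So $\widetilde C\times\fb$ is the universal cover of the orbifold $[M/G']$. Its deck group $\Gamma$ surjects onto $\pi_1(C)$, and acts on the fibres by affine maps with linear parts in $G'$.

The group $\pi_1(C)$ is freely generated by suitable loops around the points of $\Lambda$. A lift of $\alpha_{t_0}$ to $\widetilde C\times\fb$ is equivariant under an element of $\Gamma$ that lies over the loop around $t_0$. These elements define a splitting $\pi_1(C)\to\Gamma$. The quotient
\[
\mathscr E:=(\widetilde C\times\fb)/\pi_1(C)
\]
is a holomorphic affine bundle over $C$. It comes with a fibrewise surjective map to $M/G'$, which locally lifts to a local isomorphism to $M$. Each $\alpha_{t_0}$ is now a single-valued section of $\mathscr E$ over a punctured disc.

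\subsection*{Step 4: Behaviour at the punctures}

Near $t_0$, a section of $\mathscr E$ has the form $\alpha_{t_0}+\beta$. Here $\beta$ is a multivalued function with values in $\fb$, whose monodromy is that of the lift of $\alpha_{t_0}$ to $X'$.

\begin{claim}\label{cl:flow}
There is a number $\nu(t_0)$ such that, if $\beta=O(|t-t_0|^{\nu(t_0)})$, then the image of $\alpha_{t_0}+\beta$ in $S$ is the image of a $\cC$-arc that meets $X^+$.
\end{claim}

\begin{proof}
Say $t_0=0$. The forms in $W$ trivialize the tangent bundle of $\gamma^{-1}(X^+)$. Choose a $G$-equivariant linear lift of $\fb\subseteq(W')^*$ to $W^*$. It turns elements of $\fb$ into meromorphic vector fields on $X'$. These are holomorphic on $X'^+$ and project to the given fields on $Z_U$.

Work in coordinates at $\alpha_0(0)\in X$. Since $\alpha_0$ meets $X^+$, there is a number $k$ with the following property for small $t\ne0$. The ball of radius $|t|^k$ around $\alpha_0(t)$ lies in $X^+$, and on this ball all branches of the fields given by a basis of $\fb$ are $O(|t|^{-k})$.

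If $\nu>2k$, the time-one flow of $\beta(t)$ thus moves $\alpha_0(t)$ by $O(|t|^{\nu-k})$. By the condition on the monodromy, the resulting curve in $X^+$ is single-valued, and it extends across $t=0$. For $\nu\gg0$, it has the same contact order as $\alpha_0$ with every component of $D$. So it is a $\cC$-arc, and it has the required image in $S$.
\end{proof}

\subsection*{Step 5: End of proof}

The sections of $\mathscr E$ that satisfy the bounds of Claim~\ref{cl:flow} form a sheaf on $\bC$. As the local monodromies have finite order, it is a torsor under a locally free sheaf of rank $\dim B$. Both are trivial on $\bC$. The global sections therefore form an affine space over the Fr\'echet space $\sO(\bC)^{\dim B}$. Consider the following conditions on a section.
\begin{itemize}
\item It avoids the preimage of $\Sigma$ over a given compact subset of $C$. This condition is open. It is dense because that preimage has dimension less than $\dim B$, so adding almost any constant vector achieves it.
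\item Its image in $S$ meets a given non-empty open subset of $Z_U/G'$ at some $t\in C$ with $|t|>R$. This condition is open. It is dense because $g''$ meets the image of the open set at arbitrarily large $t$, where we can prescribe the value of the section while changing it little on a given disc.
\end{itemize}
By Baire's theorem, some section avoids $\Sigma$ over all of $C$ and satisfies the second condition for all $R$ and for a countable basis of open sets. Let $g$ be its image in $S$. By Claim~\ref{cl:flow} and Lemma~\ref{lem:lift}, the map $g$ extends holomorphically to $\bC$, and satisfies (1) at the points of $\Lambda$. It satisfies (2) by construction. At the points of $C$, property (1) follows from Lemma~\ref{lem:mult}(2), since $g$ is dense and so does not lie in the image of $\Theta$. This proves Proposition~\ref{prop:dense} and Theorem~\ref{thm:C}. \qed

\section{Examples}

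The first example adapts a construction of Bogomolov and De Oliveira, \cite{BdO}.

\begin{example}[Large $q^+$ and trivial adapted Albanese]\label{ex:strict}
Let $2\le n<g$. Let $A$ be a simple abelian variety of dimension $g$, and choose independent invariant forms $\ell_1,\dots,\ell_{g-n}$ with span $W$. In a high even power of a symmetric ample bundle, let $s_j$ be general among the odd sections whose differential at every two-torsion point is a multiple of $\ell_j$. By Bertini's theorem, $Y:=\{s_1=\dots=s_{g-n}=0\}$ is a connected manifold of dimension $n$. It contains $A[2]$, and its conormal space at each of these points is $W$. Let $\widetilde Y$ be the blow-up of $Y$ along $A[2]$, and put $X:=\widetilde Y/\pm1$. This is a projective manifold, and we claim that
\[
q^+(X,0)=g-n\quad\text{and}\quad\qalb(X,0)=0.
\]

It suffices to consider covers $\hX\to\widetilde Y\to X$. Let $\pi:\widehat Y\to Y$ be the normalization of $Y$ in $\hX$. An adapted form gives a section of $\pi^*\Omega^1_Y$ outside a finite set, and hence everywhere. The conormal bundle $N^*$ of $Y$ is a sum of anti-ample line bundles, so $H^1(\widehat Y,\pi^*N^*)=0$ by Mumford's vanishing theorem, \cite{Mum}. Every adapted form is therefore the pull-back of an invariant form on $A$.

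At a two-torsion point, such a form is $dF$ with $F$ odd. If $z$ is an equation of the exceptional divisor, then $z^2$ is a coordinate on $X$. So $dF$ is adapted if and only if $F|_Y$ vanishes to order at least three, that is, if and only if $dF\in W$. This gives $q^+=g-n$. An adapted Albanese defines a Hodge substructure of $H^1(A,\mathbb Q)$ whose $(1,0)$-part lies in $W$. It is zero because $A$ is simple.
\end{example}

\begin{example}[Closedness cannot be dropped]\label{ex:sing}
Let $m\ge2$. Consider the total space of $\sO_{\mathbb P^1}(-m)$, with base coordinate $t$ and fibre coordinate $x$. The $m-1$ forms $t^jx\,dt$, for $0\le j\le m-2$, are holomorphic on it. Compactify it to a Hirzebruch surface, with zero section $S_0$ and section at infinity $S_\infty$.

Choose $2m+1$ fibres $\{t=t_i\}$. In each, blow up the point on $S_\infty$, and then the node of the resulting fibre. The fibre becomes a chain $F_i,F_i',F_i''$ with self-intersections $-2,-1,-2$, where $F_i$ meets $S_0$ and $F_i''$ meets $S_\infty$. Along $F_i'\setminus F_i''$ there are coordinates $y,u$ with $x=1/y$ and $t-t_i=y^2u$. There, $x\,dt=2u\,dy+y\,du$. So our forms are holomorphic outside $E:=S_\infty+\sum F_i''$.

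The divisor $E$ is negative definite, since $(S_\infty+\frac12\sum F''_i)^2=-\frac12$. By Grauert's criterion, it contracts to a point of a normal compact surface $X$. The divisor
\[
L:=(2m+3)S_0+(m+1)\sum F_i
\]
is disjoint from $E$ and has degree one on each of its own components. The components of $L$ and $E$ form a basis of the rational N\'eron--Severi space, so $L$ meets every curve not contained in $E$. By the Nakai--Moishezon criterion, $L$ is ample on $X$.

Thus $X$ is a normal projective surface with $q^+(X,0)\ge m-1$. Its smooth locus contains $\bC^2$, so $(X,0)$ has dense entire $\cC$-curves.
\end{example}

\end{document}
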